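\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tnu}{{\widetilde\nu}}

\title[Reciprocity of Cauchy-Stieltjes kernel families]
{A Short Proof of the Reciprocity Theorem for Cauchy-Stieltjes Kernel Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the theorem of Bryc and Hassairi that
characterizes reciprocal Cauchy-Stieltjes kernel families by their
pseudo-variance functions. The proof starts from the definitions and
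consists of one application of Jensen's inequality, a passage to the
limit and a substitution. No moments are assumed. We also show that the
condition on the means in the theorem can be omitted.
\end{abstract}

\maketitle

\section{Introduction and definitions}
A natural exponential family arises when a measure is weighted by
$e^{\theta x}$ and normalized. Working in Weso\l owski's framework of
kernel families, Bryc \cite{Bryc} used the weight $1/(1-\theta x)$
instead. Bryc and Hassairi \cite{BH} carried the resulting
Cauchy-Stieltjes kernel (CSK) families over to measures whose support is
bounded on one side only; see \cite{BFH,Fakhfakh} for later developments.
By analogy with Letac and Mora \cite[Section 5]{LM}, they defined
reciprocity of two CSK families through $R$-transforms, and they
characterized it through pseudo-variance functions
\cite[Theorem 4.1]{BH}. In this note we prove that result, in its full
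generality, as Theorem \ref{T}.

The only earlier proof known to us is the one in \cite{BH}. It rests on
two monotonicity arguments. The mean is shown to increase by
differentiation under the integral sign \cite[Section 2]{BH}, and the
$R$-transform by an estimate of a double integral
\cite[Proposition 3.7]{BH}. The two functions are linked through the
densities of the family in its parametrization by the mean
\cite[Propositions 3.1, 3.3, 3.5, 3.8 and Corollary 3.6]{BH}, and the two
implications of the theorem are then proved in turn.

We begin instead by identifying the mean with the $R$-transform, which
takes one line. A single monotonicity statement remains, and it is an
instance of Jensen's inequality. The derivatives, the double integral and
the reparametrized densities are not needed, and both implications come
from one equivalence. The relation between the $R$-transform and the
pseudo-variance function, and the change of variables in Section
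\ref{S3}, are due to Bryc and Hassairi; our contribution is the shorter
route.

In what follows, $\nu$ is a probability measure on the real line which is
not a point mass and whose support is bounded from above. We put
$$B=\max\{0,\sup\operatorname{supp}(\nu)\},\qquad
m_0=\int x\,\nu(dx)\in[-\infty,\infty).$$

\begin{definition}[\cite{BH}]
The CSK family $\mathcal K_+(\nu)$ consists of the laws
$$P_\theta(dx)=\frac{\nu(dx)}{M(\theta)(1-\theta x)},\qquad
M(\theta)=\int\frac{\nu(dx)}{1-\theta x},$$
where $\theta>0$ and $\theta B<1$. Its \emph{domain of means} is the set
of values of $m(\theta)=\int x\,P_\theta(dx)$. Its
\emph{pseudo-variance function} is given on this set by
\begin{equation}\label{V}
\V_\nu(m)=m\left(\frac1\theta-m\right),\qquad m=m(\theta).
\end{equation}
\end{definition}
We check below that $m(\theta)$ is finite and determines $\theta$, so that
\eqref{V} makes sense.

The Cauchy transform $G(s)=\int(s-x)^{-1}\nu(dx)$ is strictly decreasing
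on $(B,\infty)$. By bounded convergence it is continuous and tends to $0$
at infinity. It is therefore a homeomorphism onto $(0,G(B))$, where
$G(B)\le\infty$ denotes the limit from the right. On this interval the
\emph{$R$-transform} is given by
\begin{equation}\label{R}
\R_\nu(z)=s-\frac1z,\qquad z=G(s).
\end{equation}
An equation involving $\R_\nu$ or $\V_\nu$ will always include the
assertion that the argument lies in the domain of the function.

\section{The mean and the $R$-transform}

\begin{proposition}\label{P}
\begin{enumerate}
\item[(i)] The mean $m(\theta)$ is finite and strictly increasing, and
$\R_\nu$ is a continuous, strictly increasing map onto the domain of
means.
\item[(ii)] As $z\searrow0$, we have $\R_\nu(z)\to m_0$ and
$z\R_\nu(z)\to0$.
\item[(iii)] For $z>0$ and $m\ne0$,
\begin{equation}\label{RV}
\R_\nu(z)=m\quad\Longleftrightarrow\quad \V_\nu(m)=\frac mz .
\end{equation}
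\end{enumerate}
\end{proposition}

\begin{proof}
Let $s>B$, $\theta=1/s$ and $z=G(s)$. Then $M(\theta)=sz$, so
$(s-x)P_\theta(dx)=\nu(dx)/z$. Comparing the total masses of these two
positive measures gives
\begin{equation}\label{key}
m(\theta)=s-\frac1{G(s)}=\R_\nu(z).
\end{equation}

(i) For $h>0$, the function $u\mapsto u/(1+hu)$ is strictly concave on
$(0,\infty)$ and sends $1/(s-x)$ to $1/(s+h-x)$. As $\nu$ is not a point
mass, Jensen's inequality gives
\begin{equation}\label{Jensen}
G(s+h)<\frac{G(s)}{1+hG(s)},\quad\text{that is,}\quad
\frac1{G(s+h)}>\frac1{G(s)}+h.
\end{equation}
So the continuous function \eqref{key} is strictly decreasing in $s$,
hence strictly increasing in $\theta$ and in $z$.

(ii) Let $z\searrow0$, so that $\theta\searrow0$. Once $\theta B\le1/2$,
we have $0<1/(1-\theta x)\le2$ on the support of $\nu$. Bounded
convergence gives $M(\theta)\to1$, and so $z\R_\nu(z)=M(\theta)-1\to0$.
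Also, $x/(1-\theta x)$ is at most $2B$ and decreases to $x$. By monotone
convergence,
$$\R_\nu(z)=m(\theta)=\frac1{M(\theta)}\int\frac{x}{1-\theta x}\,\nu(dx)
\to m_0,$$
whether or not $m_0$ is finite.

(iii) If $m=\R_\nu(z)$, then $\V_\nu(m)=m(s-m)=m/z$ by \eqref{V} and
\eqref{key}. Conversely, let $\V_\nu(m)=m/z$. By (i), $m=\R_\nu(z_1)$ for
some $z_1$. Then $m/z_1=m/z$, so $z_1=z$.
\end{proof}

\begin{remark}
Letting $s\searrow B$ in \eqref{key}, we also recover the domain of means
$(m_0,\,B-1/G(B))$ found in \cite[Proposition 3.4]{BH}.
\end{remark}

\begin{remark}
The facts in Proposition \ref{P} are those of
\cite[Section 2 and Proposition 3.8]{BH}. For compactly supported
measures, monotonicity of the $R$-transform is recorded in
\cite[Section 1.2.2]{GM}, and a proof by differentiation can be found in
\cite[Appendix A.2]{MP}. Inequality \eqref{Jensen} is a case of the
classical superadditivity of the harmonic mean, that is, of Minkowski's
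inequality with exponent $-1$; see \cite{HLP}.
\end{remark}

\section{Reciprocity}\label{S3}
Let $\tnu$ be a second measure subject to the same assumptions as $\nu$,
with mean $\widetilde m_0$. We set $-1/0=-\infty$ and $-1/(-\infty)=0$.
Then $t\mapsto-1/t$ is an involution that maps each of the intervals
$[-\infty,0)$ and $[0,\infty)$ onto the other by an increasing
homeomorphism. Two means have \emph{opposite signs} if one lies in each
interval. As in \cite{BH}, this admits the pair $0$, $-\infty$.

\begin{definition}[\cite{BH}]
The families $\mathcal K_+(\tnu)$ and $\mathcal K_+(\nu)$ are called
\emph{reciprocal} when $\widetilde m_0$ and $m_0$ have opposite signs and
\begin{equation}\label{recR}
\R_\tnu\bigl(z|\R_\nu(z)|\bigr)=-\frac1{\R_\nu(z)}
\end{equation}
for all sufficiently small $z>0$.
\end{definition}

\begin{theorem}[Bryc and Hassairi]\label{T}
The families $\mathcal K_+(\tnu)$ and $\mathcal K_+(\nu)$ are reciprocal
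if and only if $m_0=-1/\widetilde m_0$ and
\begin{equation}\label{recV}
\V_\tnu(m)=-|m|^3\,\V_\nu\!\left(-\frac1m\right)
\end{equation}
for all $m>\widetilde m_0$ sufficiently close to $\widetilde m_0$.
\end{theorem}

\begin{proof}
By Proposition \ref{P}(i) and (ii), for small $z>0$ the number
$\R_\nu(z)$ is non-zero and lies in the same one of the two intervals as
$m_0$. Put
$$m=-\frac1{\R_\nu(z)},\qquad w=z|\R_\nu(z)|=\frac z{|m|}.$$
Then $m$ is continuous and strictly increasing in $z$. As $z\searrow0$,
we have $m\to-1/m_0$ and $w\to0$.

Equation \eqref{recR} reads $\R_\tnu(w)=m$, which in the limit gives
$\widetilde m_0=-1/m_0$. Both conditions in the theorem thus imply this
relation, so we may assume it. The means then have opposite signs, and
``all sufficiently small $z>0$'' corresponds exactly to ``all
$m>\widetilde m_0$ sufficiently close to $\widetilde m_0$''.

By \eqref{RV} for $\nu$, the right-hand side of \eqref{recV} is
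$$-|m|^3\cdot\frac{-1/m}{z}=\frac{m|m|}{z}=\frac mw .$$
So \eqref{recV} reads $\V_\tnu(m)=m/w$. By \eqref{RV} for $\tnu$, this is
equivalent to $\R_\tnu(w)=m$.
\end{proof}

The same substitution, started from $\tnu$, shows that the condition on
the means is redundant.

\begin{corollary}\label{C}
If \eqref{recV} holds for all $m>\widetilde m_0$ sufficiently close to
$\widetilde m_0$, then $m_0=-1/\widetilde m_0$, and so the families are
reciprocal.
\end{corollary}

\begin{proof}
For small $w>0$ put $m=\R_\tnu(w)\neq0$. Then $\V_\tnu(m)=m/w$, and
\eqref{recV} becomes $\V_\nu(-1/m)=(-1/m)/(w|m|)$. By \eqref{RV},
\begin{equation}\label{sym}
\R_\nu\bigl(w|\R_\tnu(w)|\bigr)=-\frac1{\R_\tnu(w)}.
\end{equation}
Now let $w\searrow0$ and apply Proposition \ref{P}(ii).
\end{proof}

\begin{remark}
Formula \eqref{sym} is \eqref{recR} with the two measures interchanged.
This gives the symmetry of reciprocity, which is checked in
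\cite[Section 4.3]{BH} by cases according to the sign of $m_0$.
\end{remark}

\subsection{Example}
We close with the cubic families that motivated the theorem in \cite{BH}.
Suppose that $\V_\tnu(m)=m(am^2+bm+c)$ with $a>0$. By \eqref{RV}, the
number $m=\R_\tnu(z)$ satisfies $am^2+bm+c=1/z$ for small $z>0$. It is
therefore unbounded as $z\searrow0$, so $\widetilde m_0=-\infty$ and
$\tnu$ has no first moment. For $m<0$ we have
$$m(am^2+bm+c)=-|m|^3\left(a+\frac bm+\frac c{m^2}\right).$$
By Theorem \ref{T}, $\mathcal K_+(\tnu)$ and $\mathcal K_+(\nu)$ are
reciprocal exactly when $m_0=0$ and $\V_\nu(m)=a-bm+cm^2$ for small $m>0$.

The same quadratic equation shows that $\tnu$ is free-infinitely
divisible. For small $z>0$ it gives $\R_\tnu(z)=\varphi(1/z)$, where
$$\varphi(u)=-\frac{b+\sqrt{b^2-4ac+4au}}{2a}.$$
With the principal square root, $\varphi$ maps the upper half-plane
$\CC^+$ analytically into the lower half-plane. Let $F=1/G$, where $G$ is
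now the Cauchy transform of $\tnu$, so that $F(\CC^+)\subset\CC^+$. The
identity $F(s)+\varphi(F(s))=s$ holds for large real $s$ by \eqref{R},
and hence on $\CC^+$ by analytic continuation. It remains to apply
\cite[Theorem 5.10]{BV}: a law is free-infinitely divisible if and only if
its Voiculescu transform $F^{-1}(u)-u$ extends to an analytic function on
$\CC^+$ with non-positive imaginary part.

\end{document}
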